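# Dissipation bounds the precision of an underdamped particle in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermodynamic uncertainty relation says that the uncertainty product 𝒬 of a current is at least 2. It is a theorem for overdamped dynamics, and it fails for underdamped systems with two degrees of freedom. For one underdamped particle in a tilted periodic potential, it has been open whether dissipation alone limits precision. We prove that it does: 𝒬 ≥ c for an absolute constant c > 0, for every potential, force, mass, friction and temperature. We also obtain the conjectured constant 2 asymptotically, uniformly in the potential, when the entropy produced per velocity relaxation time tends to zero or to infinity.

## 1. The problem and the results

Let V be smooth and L-periodic, let F > 0, and consider the steady state of
$$m\ddot X=F-V'(X)-\gamma\dot X+\sqrt{2\gamma k_BT}\,\dot W. \tag{1}$$
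The mean velocity, diffusion coefficient, entropy production rate and uncertainty product are
$$v=\mathbb E\dot X,\qquad D=\lim_{t\to\infty}\frac{\operatorname{Var}(X_t-X_0)}{2t},\qquad \sigma=\frac{Fv}{k_BT},\qquad \mathcal Q=\frac{2D\sigma}{v^2}.$$
The work, the heat, and every current $\int\phi(X)\dot X\,dt$ with φ periodic and of nonzero mean have this same uncertainty product.

### Previous results

The inequality 𝒬 ≥ 2 was proposed by Barato and Seifert [2] and proved for jump processes by Gingrich, Horowitz, Perunov and England [12]. It also holds for overdamped diffusions [7]. Fischer, Pietzonka and Seifert [10] raised the question for (1). Fischer, Chun and Seifert [9] conjectured, from numerical evidence, a one-dimensional bound whose long-time form is 𝒬 ≥ 2. The best known results are these.

- The inequality holds in linear response [10] and in the overdamped limit.
- General underdamped bounds were proved in [6, 11, 16, 19], and most recently in [20, 21]. They involve quantities besides v, D and σ, such as a dynamical activity or the response of the current to a parameter.
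- With a second degree of freedom the inequality is false, as Pietzonka's pendulum clock shows [18]. See also [5].
- For currents with velocity-dependent weights it fails by arbitrarily large factors, even when V = 0 [20, 21].

To my knowledge, no positive lower bound on 𝒬 valid for all instances of (1) was known.

### New results

**Theorem 1.** There is an absolute constant c > 0 such that 𝒬 ≥ c for all V, L, F, m, γ and T.

Let q(s) be the infimum of 𝒬 over all instances of (1) with mσ/γ = s. The case V = 0 shows that q(s) ≤ 2.

**Theorem 2.** $\lim_{s\to0}q(s)=\lim_{s\to\infty}q(s)=2$.

Theorem 1 settles whether dissipation alone bounds the precision of (1). Theorem 2 shows that any violation 𝒬 ≤ 2 − η must have mσ/γ in a compact subset of (0, ∞) that depends only on η. **I do not prove that q(s) = 2 for intermediate s**, and I have not extracted a numerical value of c.

From now on we use units in which $m=\gamma=k_BT=1$. Put
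$$\varepsilon^2=D/v^2,\qquad\text{so that}\qquad \mathcal Q=2\sigma\varepsilon^2=2DF/v.$$
A *run* is a maximal time interval on which the velocity does not vanish. Let τ be the duration of the run containing time 0. Let A be the entropy produced during it, defined in Section 3.

**Theorem 3.** Always
$$\mathcal Q\ge 2\big(\mathbb E\operatorname{sech}^2(A/2)\big)^2+\sigma\,\mathbb E\big[\tau\operatorname{sech}^2(A/2)\big].$$
If y = 3σ/2 < 1, then $\mathcal Q\ge2(1-y+y\log y)^2$.

**Theorem 4.** Along any sequence of instances with ε → 0, we have liminf D ≥ 1.

Thus a very precise particle diffuses asymptotically at least as fast as a free one.

*Proof of Theorems 1 and 2.* Lemma 1 below gives v ≤ F, so 𝒬 ≥ 2D.

Suppose 𝒬 → 0 along a sequence. Theorem 3 forces σ ≥ 1/3 eventually. Hence ε → 0, and Theorem 4 gives liminf 𝒬 ≥ 2, a contradiction. This proves Theorem 1.

The limit s → 0 follows from Theorem 3. If σ → ∞ while 𝒬 stays bounded, then ε → 0, so again liminf 𝒬 ≥ 2. ∎

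### Method

Bierkens, Nyquist and Schlottke [3] evaluate the Donsker–Varadhan functional of the one-dimensional zig-zag process by pairing each state with its velocity reversal. Conservation of flux constrains the odd part, and a scalar minimisation remains for each pair.

A Langevin path is also a zig-zag, made of runs. We apply their pairing and pointwise minimisation to whole runs, at the quadratic order that determines D. This gives Theorem 3. The resulting weight tanh(A/2) is familiar from fluctuation-theorem bounds [13], and semi-Markov uncertainty relations appear in [8].

For Theorem 4, the same pairing is used to show that a precise particle almost never turns. We then use coupling by change of measure [1], with position in the role of time, and a fluctuation–response argument in the spirit of [7].

Throughout, C denotes an absolute constant that may change from line to line.

## 2. Preliminaries

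Write Y = (X, P), f = F − V′, U(x) = V(x) − Fx and H = p²/2 + U. For y = (x, p) let ȳ = (x, −p). Then
$$dX=P\,dt,\qquad dP=(f(X)-P)\,dt+\sqrt2\,dW,\qquad dH(Y)=(1-P^2)\,dt+\sqrt2\,P\,dW. \tag{2}$$
The generator is $\mathcal L=p\partial_x+(f-p)\partial_p+\partial_p^2$.

We use three standard facts.

- On (ℝ/Lℤ) × ℝ there is a unique invariant probability measure. It has a smooth density ρ and all moments. For each n ≥ 2, the semigroup converges to it exponentially fast in the supremum norm weighted by $1+|p|^n$ [15, Proposition 1].
- The density ρ is positive. By Bony's maximum principle [4], a zero would propagate along $\pm\partial_p$ and the drift, and hence everywhere.
- Put ℓ = log ρ and $a=p+\partial_p\ell$. The time reversal $Y^*$ of the stationary process solves
$$dX^*=-P^*dt,\qquad dP^*=\big(2a(Y^*)-f(X^*)-P^*\big)dt+\sqrt2\,dW^* \tag{3}$$
for a Brownian motion $W^*$ [14].

We take Y to be stationary for t ∈ ℝ, with X lifted to ℝ. It is ergodic modulo L. Brackets ⟨·⟩ denote integration against ρ, and [N] denotes quadratic variation.

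**Lemma 1.** We have $\langle(\partial_p\ell)^2\rangle=1$, ⟨a²⟩ = σ and 0 < v ≤ F. Also $\iint|\partial_p\rho|\le1$, and the density of $P_0$ is at most 1/2.

*Proof.* Itô's formula for (3) and the stationary Fokker–Planck equation give
$$d\ell(Y^*)=\big((\partial_p\ell)^2-1\big)dt+\sqrt2\,\partial_p\ell\,dW^*. \tag{4}$$
Integrate over [0, t] and divide by t. The left side tends to 0 in probability, by stationarity. The martingale is almost surely negligible compared with its quadratic variation, which tends to infinity. The ergodic theorem therefore gives $\langle(\partial_p\ell)^2\rangle=1$.

Cauchy–Schwarz gives $\iint|\partial_p\rho|\le1$. The density bound follows from $\rho(x,p)\le\frac12\int|\partial_p\rho(x,p')|\,dp'$.

Integration by parts gives ⟨a⟩ = v and ⟨a²⟩ = ⟨p²⟩ − 1. The latter equals Fv, because $\langle\mathcal L(p^2/2+V)\rangle=0$. Hence v² ≤ Fv. If v = 0, then a = 0, and the Fokker–Planck equation makes ρ proportional to $e^{-H}$, which is not periodic. ∎

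Let $\chi=\int_0^\infty e^{t\mathcal L}(p-v)\,dt$. This function is periodic in x, has polynomial growth, and solves $\mathcal L\chi=v-p$. It is smooth by hypoellipticity. Set Θ = (x + χ)/v and $Z=\partial_p\Theta$. Then $\mathcal L\Theta=1$, and
$$M_t=\Theta(Y_t)-\Theta(Y_0)-t=\sqrt2\int_0^tZ(Y_s)\,dW_s$$
is a square-integrable martingale. Since $X_t-X_0-vt-vM_t$ is bounded in L²,
$$\langle Z^2\rangle=\varepsilon^2,\qquad \mathbb EM_t^2=2\varepsilon^2t. \tag{5}$$

## 3. Pairing runs: proof of Theorem 3

Fix t ≥ 0 and put
$$T_-=\sup\{s\le0:P_s=0\},\qquad T_+=\inf\{s\ge t:P_s=0\}.$$
Both are finite by ergodicity. Let ω be the path $(Y_s)_{T_-\le s\le T_+}$, modulo spatial translations by L. Define its reversal by $(\mathsf R\omega)_s=\bar Y_{t-s}$. With w = ℓ + H, set
$$\tau=T_+-T_-,\qquad \Delta=\Theta(Y_{T_+})-\Theta(Y_{T_-}),\qquad A=w(Y_{T_-})-w(Y_{T_+}).$$
The duration τ is even under 𝖱. Both Δ and A are odd, because the velocity vanishes at both ends.

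**Lemma 2.** For φ ≥ 0, $\mathbb E\phi(\mathsf R\omega)=\mathbb E[\phi(\omega)e^{-A}]$.

*Proof.* Start (2) from the σ-finite measure $e^{-H}dy$ on ℝ². The resulting measure on paths over [0, t] is 𝖱-invariant. To see this, compare it with the 𝖱-invariant measure under which $Y_0$ has Lebesgue distribution and $dP=\sqrt2\,dW$. The Girsanov density is
$$\exp\Big\{-\tfrac12H(Y_0)-\tfrac12H(Y_t)+\tfrac t2+\tfrac12\int_0^tf(X)\,dP-\tfrac14\int_0^t\big(f(X)^2+P^2\big)ds\Big\},$$
which is 𝖱-invariant.

Let $K_y$ be the law of (2) started at y and stopped when P = 0. Extend the path after time t using $K_{Y_t}$. Independently, extend it before time 0 by giving $(\bar Y_{-s})_{s\ge0}$ the law $K_{\bar Y_0}$. This produces an 𝖱-invariant measure ν.

Now consider the stationary process, and put $h_0(y)=e^{w(\bar y)}$. The Fokker–Planck equation says that $\mathcal Lh_0=0$. By (3), the process $(\bar Y_{-s})_{s\ge0}$ has generator $\mathcal L+2(\partial_p\log h_0)\partial_p$. By Girsanov's theorem, localised to compact sets, its law up to the first zero of the velocity has density $e^{w(Y_{T_-})-w(Y_0)}$ with respect to $K_{\bar Y_0}$.

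Since $\rho=e^{w-H}$, the Markov property shows that the periodic lift of the law of ω is $e^{w(Y_{T_-})}\nu$. Its image under 𝖱 is $e^{w(Y_{T_+})}\nu$. Both measures are invariant under translation by L, and their ratio is $e^{-A}$. ∎

**Lemma 3.** $\mathbb P(P\text{ has no zero in }[0,t])\le e^{-t/2}+\sigma t/4$.

*Proof.* We use a forward–backward decomposition, as in [17]. On the event in question, apply Itô's formula to log|P|, forwards by (2) and backwards by (3), and add the results. The force cancels, leaving
$$t=\int_0^t\Big(\frac aP-\frac1{P^2}\Big)ds+\frac{N+N^*}2,\qquad N=\sqrt2\int\frac{dW}P,\quad N^*=\sqrt2\int\frac{dW^*}{P^*}.$$
Let $\mathcal E=\exp(N/2-\frac14\int_0^tP^{-2}ds)$, and define $\mathcal E^*$ likewise. These are stochastic exponentials, so each has integral at most 1 over the event.

Since $a/P\le a^2/2+1/(2P^2)$, we have $\exp(t-\frac12\int a^2)\le\mathcal E\mathcal E^*$. By Cauchy–Schwarz,
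$$\mathbb E\big[e^{-\frac14\int_0^ta^2};\ \text{no zero}\big]\le e^{-t/2}.$$
Conclude using $1\le e^{-z}+z$ and ⟨a²⟩ = σ. ∎

*Proof of Theorem 3.* Take t = 0 in the definitions above, so that ω is the run containing 0. The zeros of P have Lebesgue measure zero. Stationarity and Fubini's theorem therefore give the usual length-biasing identities
$$\mathbb E\frac{\phi(\omega)}\tau=\mathbb E\sum_{\text{runs starting in }(0,1)}\phi(\text{run}),\qquad \mathbb E\Big[\frac1\tau\int_{T_-}^{T_+}\psi(Y_s)\,ds\Big]=\langle\psi\rangle, \tag{6}$$
where φ does not depend on the time origin. They also show that 0 is uniformly placed in its run.

*Flux constraints.* We have ⟨pφ′(x)⟩ = 0 for smooth periodic φ. The functions Θ(x, 0) − x/v and w(x, 0) + Fx are periodic. Applying (6) to $p\,\partial_x\Theta(x,0)$ and $-p\,\partial_xw(x,0)$ gives the absolutely convergent identities
$$\mathbb E[\Delta/\tau]=1,\qquad \mathbb E[A/\tau]=\sigma. \tag{7}$$

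*Variance.* We claim that
$$\mathbb E[(\Delta-\tau)^2/\tau]\le2\varepsilon^2. \tag{8}$$
Let e(s) be the first zero of P after time s. For each dyadic partition $(s_i)$ of [0, 1], the Itô isometry, (5) and (6) give
$$\mathbb E\sum_i\big(M_{e(s_{i+1})}-M_{e(s_i)}\big)^2=2\,\mathbb E\int_{e(0)}^{e(1)}Z^2\,ds=2\varepsilon^2.$$
Consider a run (l, r) with 0 < l < 1. For fine partitions there is an i with $s_i<l<s_{i+1}<r$. Then $e(s_{i+1})=r$ and $e(s_i)\in[s_i,l]$. The corresponding increment therefore converges to $M_r-M_l$, which is Δ − τ for that run. Fatou's lemma and (6) prove (8).

*Pairing.* Put ϑ = tanh(A/2). Since $(1+\vartheta)e^{-A}=1-\vartheta$, Lemma 2 shows that the measure (1 − ϑ)dℙ is 𝖱-invariant. Hence
$$\mathbb E\phi=\mathbb E\Big[\frac{1+\vartheta}2\,\phi(\omega)+\frac{1-\vartheta}2\,\phi(\mathsf R\omega)\Big].$$
Applied to (7), this gives 𝔼[ϑΔ/τ] = 1 and
$$\mathbb E[\vartheta^2/\tau]\le\tfrac12\mathbb E[\vartheta A/\tau]=\sigma/2. \tag{9}$$
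Applied to (8), it completes the square within each pair:
$$2\varepsilon^2\ge\mathbb E\frac{(\Delta-\vartheta\tau)^2}\tau+\mathbb E\big[\tau(1-\vartheta^2)\big].$$
Now $\mathbb E[\vartheta(\Delta-\vartheta\tau)/\tau]=1-\mathbb E\vartheta^2$. By Cauchy–Schwarz and (9), the first term on the right is at least $2(1-\mathbb E\vartheta^2)^2/\sigma$. Multiplying by σ proves the first assertion.

For any t > 0, $\mathbb E(1-t/\tau)_+$ is the probability in Lemma 3. So
$$\mathbb E\vartheta^2\le t\,\mathbb E[\vartheta^2/\tau]+\mathbb E(1-t/\tau)_+\le\tfrac34\sigma t+e^{-t/2}.$$
Taking t = 2 log(1/y) proves the second assertion. ∎

## 4. A shadow particle

We construct a second particle that visits the same positions with slightly more energy. Nothing in this section uses the sign of F.

Let $\hat X_t=\max_{[0,t]}X$ and $I_t=\mathbf 1\{X_t=\hat X_t\}$, so that $d\hat X=IP\,dt$. Fix a bounded predictable process h. On {P₀ > 0}, choose $\hat P_0\ge P_0$ as a function of $Y_0$, and solve
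$$d\hat P=j\,\big(f(\hat X)+h-\hat P\big)dt+\sqrt{2j}\,dW,\qquad j=IP/\hat P.$$
The coefficients are locally Lipschitz in $\hat P>0$, so there is a unique solution until $\hat P$ reaches 0. Define
$$\hat Y=(\hat X,\hat P),\qquad \hat t_t=\int_0^tj\,ds,\qquad g=H(\hat Y)-H(Y).$$
We always stop at a bounded stopping time ζ up to which g ≥ 0 and $\hat P>0$. On {P₀ ≤ 0} we put ζ = 0 and $\hat Y_0=Y_0$.

We have $d\hat X=j\hat P\,dt$, and $\hat Y$ is constant whenever $\hat t$ is. By the Dambis–Dubins–Schwarz theorem, **$\hat Y$ read on the clock $\hat t$ solves (2) with the extra force h.** After ζ it can be continued with independent noise and no extra force.

When I = 1 we have $g=(\hat P^2-P^2)/2$. In particular j ≤ 1. Put
$$\kappa=I\Big(1-\frac P{\hat P}\Big),\qquad \beta=\frac{2IP}{IP+\hat P},\qquad dN=\sqrt2\,I\Big(\sqrt{IP\hat P}-P\Big)dW.$$
Itô's formula gives
$$dg=(IhP-\beta g)\,dt+dR,\qquad R_t=N_t-\int_0^t\kappa\,ds-\int_0^t(1-I)\,dH(Y). \tag{10}$$
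Also $t-\hat t_t=\int_0^t(\kappa+1-I)\,ds$. When I = 1, the inequalities $0\le P\le\hat P$ imply
$$\frac g{\hat P^2}\le\kappa\le\min\Big(1,\frac g{P^2}\Big),\qquad 1-\kappa\le\beta\le1,\qquad d[N]\le2g\kappa\,dt. \tag{11}$$
Solving the linear equation for g − R gives
$$\Big|g_t-e^{-\int_0^t\beta}g_0-\int_0^te^{-\int_s^t\beta}I_sh_sP_s\,ds\Big|\le2\sup_{s\le t}|R_s|. \tag{12}$$

Suppose that P stays above some $p_*>0$. Then I = 1, and (10) has the form $dg=hP\,dt+g(b_1dt+b_2dW)$, where $b_1,b_2$ are continuous while $\hat P>0$. By variation of constants, g stays nonnegative for as long as h has been nonnegative. During that time $\hat P\ge P\ge p_*$.

**Lemma 4.** Suppose that $\hat P_0=P_0$ and I = 1 on [0, ζ]. Suppose also that ζ ≤ T and $\int_0^\zeta h^2dt\le\mathcal H$, for constants T and ℋ. Let $\Lambda=\int_0^\zeta\kappa\,dt$. For every event $E\subset\{g_\zeta=0\}$,
$$\mathbb E[\Lambda;E]\le\varepsilon\sqrt{2T}\,\Big[(e^{\mathcal H/2}-1)^{1/2}+2e^{\mathcal H}\,\mathbb P(E^c)^{1/4}\Big].$$

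*Proof.* Let $\hat M=\Theta(\hat Y_\zeta)-\Theta(Y_0)-\hat t_\zeta$. On E the two particles end in the same state, so $\Lambda=\hat M-M_\zeta$.

By Girsanov's theorem, there is a measure ℙ′ under which $W+\int_0^{\cdot\wedge\zeta}h\sqrt{j/2}\,ds$ is a Brownian motion and $Y_0$ keeps its law. The density Ξ = dℙ/dℙ′ satisfies $\mathbb E'\Xi^k\le e^{k(k-1)\mathcal H/4}$ for k ≥ 1.

Under ℙ′, the shadow on its own clock is a stationary solution of (2). Since $\hat t_\zeta\le T$, (5) gives $\mathbb E'\hat M=0$ and $\mathbb E'\hat M^2\le2\varepsilon^2T$. Cauchy–Schwarz now gives
$$\mathbb E\hat M=\mathbb E'[(\Xi-1)\hat M]\le\varepsilon\sqrt{2T}\,(e^{\mathcal H/2}-1)^{1/2},$$
$$\mathbb E[|\hat M|;E^c]\le\varepsilon\sqrt{2T}\,(\mathbb E'\Xi^3)^{1/4}\,\mathbb P(E^c)^{1/4},\qquad \mathbb E[|M_\zeta|;E^c]\le\varepsilon\sqrt{2T}\,\mathbb P(E^c)^{1/2}.$$
Together with $\mathbb EM_\zeta=0$, these prove the lemma. ∎

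## 5. A precise particle is fast and does not turn

In Sections 5 and 6, fix a sequence of instances with ε → 0. Limits without a subscript are taken along this sequence. The goal of this section is the following statement.

**Proposition 5.**

(i) $\lim_{y\to0}\limsup\mathbb P(|P_0|\le y/\varepsilon)=0$.

(ii) For every T, $\mathbb P(P>0\text{ on }[0,T])\to1$.

We prove it after four lemmas.

### 5.1 Slow motion within a run is rare

**Lemma 6.** For fixed t, y ∈ (0, 1],
$$\limsup\mathbb E\big[\operatorname{Leb}\{s\in[0,t]:|P_s|\le y/\varepsilon\};\ P\text{ has no zero in }[0,t]\big]\le Cy^{1/3}.$$

*Proof.* By spatial reflection it suffices to treat P > 0. Fix λ > 0, b ∈ (0, 1] and μ ≥ 1. Let $O_s$ be the time that P spends in [λ, 2λ] during [0, s]. We first prove
$$\mathbb P(P>0\text{ on }[0,t],\ O_t\ge b)\le\frac C{\mu b\lambda}+Ce^{4\mu^2}\frac{\varepsilon(1+\lambda)}{b^2}. \tag{13}$$
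Put α = μbλ/4. We may assume α ≥ 20, since otherwise (13) is trivial.

Take $\hat P_0=P_0$. Let h = 0 when P ∉ [λ, 2λ]. When P ∈ [λ, 2λ], let
$$h=\mu\ \text{ if }O\le b/4,\qquad h=0\ \text{ if }b/4<O\le b/2,\qquad h=-2\mu\ \text{ if }O>b/2.$$
Fix $p_*>0$. Let ζ be the earliest of t, the first time that $P\le p_*$, and the first time that O ≥ b/2 and g = 0.

Up to time ζ, (10) gives
$$0\le g_s\le\int_0^shP\,dr+N_s\le2\alpha+N_s.$$
Thus $\mathbb Eg_{s\wedge\zeta}\le2\alpha$, and $\mathbb E[N]_\zeta\le4\alpha$ by (11). So $\sup_{[0,\zeta]}|N|\le\alpha/20$ outside an event of probability C/α.

Let E be the event that this bound holds, that $P>p_*$ on [0, t], and that $O_t\ge b$. On E we have $\int_0^thP\le2\alpha-4\alpha$. The last display therefore forces ζ < t, and so $g_\zeta=0$.

On E we also have |R| ≤ α/20 + 1 ≤ α/10. While b/4 ≤ O ≤ b/2, (12) then gives g ≥ α/e − α/5 ≥ α/7. By (11),
$$\Lambda\ge\frac b4\cdot\frac{\alpha/7}{4\lambda^2+2\alpha/7}\ge\frac{b^2}{C(1+\lambda)}\quad\text{on }E.$$
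Lemma 4 with ℋ = 4μ² now bounds ℙ(E). Letting $p_*\downarrow0$ proves (13).

Let $m_\lambda=\mathbb E[O_t;\ P>0\text{ on }[0,t]]$. It is at most b plus the right side of (13). We obtain three estimates.

- Always $m_\lambda\le\lambda$, by Lemma 1.
- For fixed λ, $m_\lambda\to0$. To see this, let ε → 0, then μ → ∞, then b → 0.
- For 1 ≤ λ ≤ 1/ε, we have $m_\lambda\le C(\lambda^{-1/2}+(\varepsilon\lambda)^{1/3})$. To see this, take μ = 1 and $b=\max(\lambda^{-1/2},(\varepsilon\lambda)^{1/3})$.

Sum over $\lambda=2^i\le y/\varepsilon$, using the three estimates for i < −n, |i| ≤ n and i > n respectively. The limsup of the sum is at most $C2^{-n/2}+Cy^{1/3}$. Let n → ∞. ∎

### 5.2 Windows with little kinetic energy are rare

**Lemma 7.** For fixed t ∈ (0, 1/3], $\mathbb P\big(\int_{-t}^{2t}P^2ds\le1\big)\to0$.

*Proof.* Call this event E. On E, we have $|P|\le\sqrt{2/t}$ during at least half of each of the intervals [−t, 0] and [t, 2t]. By Lemma 6, the probability that E occurs and one of these intervals contains no zero tends to 0.

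In the notation of Section 3, it remains to bound ℙ(E ∩ Ω), where $\Omega=\{T_-\ge-t,\ T_+\le2t\}$. The event Ω is 𝖱-invariant.

If Δ ≤ 0, the increment of M over $[T_-,T_+]$ is Δ − τ ≤ −t. Doob's inequality on [−t, 2t] gives
$$\mathbb P(\Omega,\ \Delta\le0)\le24\varepsilon^2/t.$$
For K > 0, Lemma 2 gives
$$\mathbb P(\Omega,\ \Delta\ge0,\ A\le K)=\mathbb E[e^{-A};\ \Omega,\ \Delta\le0,\ A\ge-K]\le24e^K\varepsilon^2/t.$$

On Ω, the variable A is at most the sum of the oscillations of ℓ(Y) and H(Y) over [−t, 2t]. The first oscillation has mean at most C, by (4) and Lemma 1. The second has integral at most C over E, by (2) stopped when ∫P² exceeds 1. Hence ℙ(E, Ω, A > K) ≤ C/K. Let ε → 0 and then K → ∞. ∎

### 5.3 The particle stays at its running maximum

Let $S_t=\sup_{s\le t}X_s$, which is finite because v > 0. Put $B_t=\mathbf 1\{X_t<S_t\}$ and $\delta=\mathbb EB_0$. Note that $B_t=1$ whenever $P_t<0$, and that $1-I_t\le B_t$.

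The next lemma rests on a fact special to one dimension. The particle leaves its running maximum at zero velocity, so it returns with at least the energy it had on leaving.

**Lemma 8.** We have $\mathbb E[B_0P_0^2]\le\delta$, and δ → 0.

*Proof.* Consider the stationary process $\xi_t=B_tP_t^2/2+U(X_t)-U(S_t)$. Let $J_t$ be the sum of $P_r^2/2$ over those times r ∈ (0, t] at which X returns to S from below. We claim that
$$d\xi=B\,dH(Y)-dJ. \tag{14}$$

To check this, first replace p²/2 by $\psi_\eta(p)=(|p|-\eta)_+^2/2$. In bounded time, the set {|P| ≥ η} is covered by finitely many stochastic intervals on which |P| ≥ η/2. On each of these, B is constant or has a single jump from 1 to 0. So $d(B\psi_\eta(P))$ equals $B\,d\psi_\eta(P)$ minus the jumps $\psi_\eta(P_r)$.

Let η ↓ 0, using dominated convergence for the integrals and monotone convergence for the jumps. Finally add $d(U(X)-U(S))=B\,U'(X)P\,dt$. This proves (14).

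Integrate (14) over [0, t], divide by t, and use (2) and the ergodic theorem. This gives
$$0\le\mathbb EJ_1=\mathbb E[B_0(1-P_0^2)]\le1,$$
which proves the first assertion.

Next, for η > 0, take a smooth even convex function φ with φ(0) = 0, |φ′| ≤ 2η, and φ″ ≥ 1 on [−η, η]. Apply Itô's formula to φ(ξ) and average in the same way. The result is
$$\mathbb E[B_0P_0^2;\ |\xi_0|\le\eta]\le2\eta\big(\mathbb E[B_0|1-P_0^2|]+\mathbb EJ_1\big)\le6\eta.$$
Lemma 1 gives $\mathbb P(|P_0|\le\eta^{1/3})\le\eta^{1/3}$. Therefore
$$\mathbb P(B_0=1,\ |\xi_0|\le\eta)\le7\eta^{1/3}. \tag{15}$$

Fix t ≤ 1. Suppose that $B_t=1$ and that B vanishes somewhere in [0, t]. Let l be the last such time. Then $\xi_t=\int_l^tB\,dH(Y)$. The first assertion and Doob's inequality give
$$\mathbb E\sup_{s\le t}\Big|\int_0^sB\,dH(Y)\Big|\le C\sqrt t.$$
By (15) with $\eta=t^{3/8}$, this case has probability at most $7\eta^{1/3}+C\sqrt t/\eta\le Ct^{1/8}$.

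The event that B = 1 throughout [0, t] and $\int_0^tP^2>1$ has probability at most t, again by the first assertion. Altogether,
$$\delta\le Ct^{1/8}+\mathbb P\Big(\int_0^tP^2ds\le1\Big).$$
Apply Lemma 7, and then let t ↓ 0. ∎

### 5.4 A small energy boost removes all turns

**Lemma 9.** Fix t > 0 and g₀ ∈ (0, 1), and put $k=\delta+\mathbb E\min(1,2g_0/P_0^2)$. Then
$$\mathbb P(P>0\text{ on }[0,t])\ge1-\sqrt{2g_0}-3k-Ce^{2t}\,\frac{tk+\sqrt{tk}}{g_0}.$$

*Proof.* Let $z(p)=\sqrt{p^2+2g_0}$. Run the shadow with h = 0 and $\hat P_0=z(P_0)$ on the event {P₀ > 0}, which has probability at least 1 − δ. Stop at time 2t, or earlier if g leaves $(g_0e^{-2t}/2,\ 2g_0)$.

Up to this time ζ, the velocity $\hat P$ is bounded away from 0. Indeed, $\hat P^2\ge2g$ when I = 1, and $\hat P$ is constant on intervals where I = 0.

By (11), Lemma 8 and 1 − I ≤ B,
$$\mathbb E\sup_{[0,\zeta]}|R|\le C(tk+\sqrt{tk}),\qquad \mathbb E(\zeta-\hat t_\zeta)\le2tk.$$
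By (12), stopping early requires $\sup|R|\ge g_0e^{-2t}/4$. Hence $\hat t_\zeta\ge t$ with probability at least
$$1-\delta-2k-Ce^{2t}(tk+\sqrt{tk})/g_0. \tag{16}$$

Let φ(x, p) be the probability that (2), started at (x, p), keeps P > 0 on [0, t]. The shadow solves (2) on its own clock. So (16) is a lower bound for $\iint_{p>0}\phi(x,z(p))\rho(x,p)\,dx\,dp$.

We have 0 ≤ z′ ≤ 1. Changing variables shows that this integral is at most
$$\langle\phi\rangle+\iint_{p>0}|\rho(x,p)-\rho(x,z(p))|+\iint_{p>0}(1-z'(p))\,\rho(x,p).$$
The second term is at most $\sqrt{2g_0}$, by Lemma 1 and $0\le z(p)-p\le\sqrt{2g_0}$. The third is at most k − δ. ∎

*Proof of Proposition 5.* Lemma 1 gives $k\le\delta+C\sqrt{g_0}$. For t < 1, Lemmas 8 and 9 with $g_0=t^{1/4}$ give
$$\limsup\mathbb P(P\text{ has a zero in }[0,t])\le Ct^{1/8}.$$
By stationarity and Lemma 6,
$$\limsup\mathbb P(|P_0|\le y/\varepsilon)\le Ct^{1/8}+Cy^{1/3}/t.$$
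Letting y → 0 and then t → 0 proves (i).

In particular |P₀| → ∞ in probability, so k → 0 for every fixed g₀. Apply Lemma 9 with t = T, and then let g₀ ↓ 0. This proves (ii). ∎

## 6. Proof of Theorem 4

We may pass to a subsequence along which $D\to D_\infty<\infty$. We must show that $D_\infty\ge1$.

Put u = εP. Lemma 8 and Cauchy–Schwarz give $\mathbb E(P_0)_-\le\delta$. Since εv = √D, it follows that
$$\mathbb E|u_0|\to\sqrt{D_\infty}. \tag{17}$$

**A good event.** Fix K > 1, T > 2 + log K and η > 0. Define $\Gamma_t=\int_0^te^{-(t-s)}u_s\,ds$, so that Γ′ = u − Γ.

By Proposition 5(ii), we can choose $p_*>0$, depending on the instance, such that $\mathbb P(P>p_*\text{ on }[0,T+1])\to1$. Let E₀ be the event
$$P>p_*\text{ on }[0,T+1],\qquad \Gamma_1\ge1/K,\qquad \Gamma_T\le K,\qquad \int_T^{T+1}u\,ds\ge1/K.$$
We have $\mathbb E|\Gamma_T|\le\mathbb E|u_0|$ and $\mathbb P(\int_0^1|u|<y)\le2\,\mathbb P(|u_0|<2y)$. So Proposition 5(i) gives
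$$\limsup\mathbb P(E_0^c)\le\pi(K),$$
where π(K) does not depend on T or η, and π(K) → 0 as K → ∞.

**The coupling.** Start the shadow with $\hat P_0=P_0$. Let h = η on [0, T], and h = −2K²η afterwards. Let ζ be the earliest of T + 1, the first time that $P\le p_*$, and the first time t ≥ T at which g = 0. Lemma 4 applies with horizon T + 1 and ℋ = η²(T + 4K⁴).

Put G = εg/η and $\hat u=\varepsilon\hat P$, so that $\hat u^2=u^2+2\eta\varepsilon G$. Up to time ζ, (10) gives
$$0\le G\le\int_0^T|u|\,ds+\varepsilon N/\eta.$$
So $\mathbb EG_{t\wedge\zeta}\le T\,\mathbb E|u_0|$. By (11),
$$\mathbb E[\varepsilon N/\eta]_\zeta\le(2\varepsilon/\eta)\,T(T+1)\,\mathbb E|u_0|\to0.$$
Consequently sup G is tight. Also sup|εR/η| and $\sup|\hat u-u|$ tend to 0 in probability. These suprema are over [0, ζ].

By (11), κ ≤ min(1, ηεG/u²). Proposition 5(i) then gives $\int_0^\zeta\kappa\,dt\to0$ in probability. Before time T ∧ ζ,
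$$d(G-\Gamma)=-(G-\Gamma)\,dt+(1-\beta)G\,dt+(\varepsilon/\eta)\,dR,\qquad 0\le1-\beta\le\kappa.$$
It follows that $\sup_{[0,T\wedge\zeta]}|G-\Gamma|\to0$ in probability. Below, o(1) denotes terms that tend to 0 in probability.

**The gap closes.** On E₀ we have ζ ≥ T. If also $g_\zeta\ne0$, then ζ = T + 1 and
$$0\le G_{T+1}\le G_T-2K^2\int_T^{T+1}u\,ds+o(1)\le-K+o(1).$$
Hence $\mathbb P(E_0,\ g_\zeta\ne0)\to0$.

**The shadow gains time.** By (11) and the inequality of arithmetic and geometric means,
$$\frac\kappa{\eta\varepsilon}\ge\frac G{\hat u^2}\ge3-\frac{\hat u}G-\hat u.$$
On E₀ we have $\Gamma\ge e^{-T}/K$ on [1, T], and u/Γ = 1 + (log Γ)′. Since $\int_0^T|u|$ is tight, integration over [1, T] gives, on E₀,
$$\frac\Lambda{\eta\varepsilon}\ge2(T-1)-\log\frac{\Gamma_T}{\Gamma_1}-\int_1^Tu\,ds-o(1).$$
There is therefore an event $E\subset\{g_\zeta=0\}$, with $\limsup\mathbb P(E^c)\le\pi(K)$, on which
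$$\frac\Lambda{\eta\varepsilon}\ge2T-3-2\log K-\int_0^T|u|\,ds.$$

**Conclusion.** Insert this bound in Lemma 4, and pass to the limit using (17):
$$(2T-3-2\log K)(1-\pi(K))-T\sqrt{D_\infty}\le\frac{\sqrt{2(T+1)}}\eta\Big[(e^{\mathcal H/2}-1)^{1/2}+2e^{\mathcal H}\pi(K)^{1/4}\Big].$$
Fix θ > 0 and take η = θ/√T. Divide by T and let T → ∞, so that ℋ → θ². Then let K → ∞. We obtain
$$2-\sqrt{D_\infty}\le\frac{\sqrt2}\theta\,\big(e^{\theta^2/2}-1\big)^{1/2}.$$
The right side tends to 1 as θ ↓ 0. Hence $D_\infty\ge1$. ∎
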